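\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cb}[2]{[\![#1,#2]\!]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bX}{\mathbb X}
\DeclareMathOperator{\rk}{rk}
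\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Courant sigma models with arbitrary Dirac boundary conditions]{Dimensional reduction of Courant sigma models with arbitrary Dirac boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrera and Cueca reduced the Courant sigma model of an integrable Lie bialgebroid on $\Sigma\times[0,1]$ to the Poisson sigma model of its Poisson groupoid. We treat every Courant algebroid and every pair of Dirac boundary conditions. We construct a finite-dimensional Poisson manifold, immersed in the space of Courant algebroid paths, for which the gauge-fixed action is exactly the Poisson sigma model action plus a nondegenerate quadratic term. Every classical solution is gauge equivalent to one coming from this two-dimensional theory. Up to gauge, a compact family of paths lies in such a Poisson manifold if and only if a class in odd $K$-theory vanishes. This is automatic for surfaces and can fail in dimension three. The examples include Manin pairs with no Dirac complement and Lie quasi-bialgebroids.
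\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A three-dimensional topological field theory on $\Sigma\times I$, $I=[0,1]$, with a topological boundary condition at each end, can be regarded as a theory on the surface $\Sigma$. For the Courant sigma model (CSM), the basic boundary conditions are Dirac structures $L_0,L_1$ in the target Courant algebroid $E\to M$. One would like to identify the resulting two-dimensional theory.

Cabrera and Cueca \cite{CC} did this under three hypotheses: $E=A\oplus A^*$ is the double of a Lie bialgebroid, $A$ is integrable, and $L_0=L_1=A^*$. They proved that the fields on $I$ have a coisotropic reduction to $T^*[1]G_A$, where $G_A$ is the Poisson groupoid integrating $(A,A^*)$ \cite[Thm.~5.5]{CC}. By formal path integrals they concluded that the effective theory is the Poisson sigma model (PSM) on $G_A$ \cite[Claim~1.1]{CC}. Both their reduction and their target are built from the Dirac complement $A$ of the boundary condition, and such a complement often does not exist \cite{ARZ}. Here we remove all three hypotheses.

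\medskip
\noindent{\bf Main ingredients.}
Throughout, $m=\dim M$ and $\rk E=2r>0$. An \emph{$E$-path} is a path $a$ in $E$ whose base path $x$ satisfies $\dot x=\rho(a)$, where $\rho$ is the anchor. We write $\cP$ for the set of $E$-paths. The gauge symmetries of the CSM move $E$-paths in directions of finite codimension. We replace the groupoid $G_A$ by finite-dimensional families $N\to\cP$ that are \emph{transversal} to these directions, or better \emph{cosymplectic} (Definition~\ref{def:trans}).

After splitting $E$ into a positive and a negative part, $L_0$ and $L_1$ become graphs of isometries $g_0$ and $g_1$. For a family $\gamma:X\to\cP$ with $X$ compact, we pull back $g_0^{-1}g_1$ along the initial point of the paths and complexify. This defines an \emph{index} $\kappa(\gamma)\in K^{-1}(X)$.

\medskip
\noindent{\bf Main results.}
Let $L_0,L_1$ be arbitrary Dirac structures in an arbitrary Courant algebroid $E$.

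\begin{theorem}[Field-theoretic result]\label{thm:A}
There is a Poisson manifold $(N,\pi)$, with countably many components, each of dimension at most $m+r+6$, and an immersion $N\to\cP$, such that the following holds for every closed oriented surface $\Sigma$.
\begin{enumerate}
\item[(a)] On the gauge-fixed fields determined by $N$, the BV action of the CSM on $\Sigma\times I$ is
\[
S_{CSM}=S_{PSM(N,\pi)}(Y,V)+\tfrac12\int_{T[1]\Sigma}q_Y(k,k).
\]
Here $(Y,V)$ are the superfields of the PSM, $k$ is an auxiliary superfield, and $q$ is a nondegenerate form containing no derivatives along $\Sigma$. The BV $2$-form restricts to that of the PSM.
\item[(b)] Every classical solution of the PSM lifts to a classical solution of the CSM. Every classical solution of the CSM is gauge equivalent to such a lift.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lie-theoretic result]\label{thm:B}\
\begin{enumerate}
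\item[(a)] Every transversal family $N\to\cP$ carries a canonical Dirac structure. It is a Poisson structure exactly when the family is cosymplectic.
\item[(b)] A family $\gamma:X\to\cP$ with $X$ compact is gauge homotopic to one that factors through a cosymplectic family $N$ if and only if $\kappa(\gamma)=0$. In that case one can take $\dim N\le m+r+3\dim X$.
\end{enumerate}
\end{theorem}

The index vanishes if $L_0=L_1$ and also if $\dim X\le2$. The second fact is the reason that Theorem~\ref{thm:A} needs no hypothesis. The index can be nonzero for $X=S^3$, so for general $L_0,L_1$ no single Poisson target accounts for all families of paths.

In the setting of \cite{CC}, slices of the space of $A$-paths are cosymplectic, and their Poisson structures are pulled back from $G_A$. The same argument shows that a Lie quasi-bialgebroid leads to the sigma model of its quasi-Poisson groupoid, a case left open in \cite[Rmk.~5.7]{CC}. We also attach to every Manin pair $(E,L)$ a Poisson structure near the zero section of $L^*$, unique up to isomorphism.

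\medskip
\noindent{\bf Summary of arguments and outline.}
Sections~\ref{sec:geo} and~\ref{sec:ft} fix conventions. In Section~\ref{sec:lin} we use inner automorphisms of $E$ to turn the linearized problem along any path into the operator $d/dt$ with Lagrangian boundary conditions. Section~\ref{sec:main} contains the proofs. Involutivity follows from a flow in $E\times\bT N$. Cosymplectic families are built by adding rapidly oscillating gauge directions to a transversal one. The splitting of the action is then linear algebra. Section~\ref{sec:ex} contains the examples.

\medskip
\noindent{\bf Related results in the literature.}
The case where $A$ has zero bracket and anchor is due to Cattaneo, Qiu and Zabzine \cite{CQZ}. Pulmann, \v Severa and Valach \cite{PSV} reduce AKSZ theories on an interval by means of finite-dimensional resolutions. Their construction is local in general, and they leave the global questions open.

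Theorem~\ref{thm:B}(a) is what shifted symplectic geometry predicts. An intersection of $2$-shifted Lagrangians is $1$-shifted symplectic \cite{PTVV}, and $1$-shifted symplectic Lie algebroids are twisted Dirac structures \cite{PS}. When $M$ is a point, our operator $\sharp$ is the weak Poisson structure of Cabrera, Gualtieri and Meinrenken \cite{CGM}. Cosymplectic families are modelled on Poisson transversals \cite{FM}, and the sprays in Section~\ref{sec:manin} follow \cite{CM}.

Alekseev and Meinrenken \cite{AM} used the orthogonal transformation attached to a Dirac structure to define a Dixmier--Douady class. Theorem~\ref{thm:B}(b) is analogous to the existence theorem for spectral sections \cite{MP}. One step of its proof is a skew-symmetric version of the composition formula for generating families \cite{Ch}.

\medskip
\noindent{\bf Scope.}
The theorems concern actions, symplectic forms and classical solutions. They lead to an equality of expectation values only at the formal level, as in \cite{CC}; see Remark~\ref{rmk:formal}. The manifold $N$ in Theorem~\ref{thm:A} is an atlas: we do not claim that inequivalent solutions of the PSM have inequivalent lifts.

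\section{Preliminaries I: Courant algebroids and Lagrangian subbundles}\label{sec:geo}

\subsection{Connections and flows}
We use the non-skew bracket on $\Gamma(E)$. The anchor preserves brackets and $\rho\rho^*=0$. The expression $\Upsilon(\sigma_1,\sigma_2,\sigma_3)=\la\cb{\sigma_1}{\sigma_2},\sigma_3\ra$ satisfies
\begin{equation}\label{eq:ax}
\begin{aligned}
\Upsilon(\sigma_1,\sigma_2,\sigma_3)+\Upsilon(\sigma_1,\sigma_3,\sigma_2)&=\rho(\sigma_1)\la\sigma_2,\sigma_3\ra,\\
\Upsilon(\sigma_1,\sigma_2,\sigma_3)+\Upsilon(\sigma_2,\sigma_1,\sigma_3)&=\rho(\sigma_3)\la\sigma_1,\sigma_2\ra .
\end{aligned}
\end{equation}
On a Lagrangian subbundle $L$ it restricts to a $3$-form $\Upsilon_L$, and $L$ is a {\bf Dirac structure} when $\Upsilon_L=0$. We write $\bT N=TN\oplus T^*N$ for the standard Courant algebroid. For the graph of a bivector, $\Upsilon_L$ is the Jacobiator of the bracket.

Fix a metric connection $\nabla$ on $E$. Then
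\begin{equation}\label{eq:tors}
\cb\sigma\tau=\nabla_{\rho\sigma}\tau-\nabla_{\rho\tau}\sigma+\rho^*\la\nabla\sigma,\tau\ra+C(\sigma,\tau),
\end{equation}
where $C(\sigma,\tau,\upsilon)=\la C(\sigma,\tau),\upsilon\ra$ is a $3$-form on $E$. If $\nabla$ preserves $L$, then $C|_L=\Upsilon_L$.

\begin{lemma}\label{lem:ups}
Let $\sigma_1,\sigma_2,\sigma_3$ be sections of $E$ along a submanifold $S$ whose anchors are tangent to $S$. Then $\Upsilon(\sigma_1,\sigma_2,\sigma_3)$ is well defined on $S$. It does not change if we add $\rho^*\nu$ to some $\sigma_i$, with $\nu$ conormal to $S$.
\end{lemma}

\begin{proof}
By \eqref{eq:tors}, only derivatives tangent to $S$ occur. The section $\rho^*\nu$ is orthogonal to every section with tangent anchor, so \eqref{eq:ax} lets us move it to the third slot. There it contributes $\nu([\rho\sigma_1,\rho\sigma_2])=0$.
\end{proof}

A time-dependent section $h_t$ with compact support generates automorphisms $\Psi_t$ of $E$. They integrate the derivations $\cb{h_t}{\cdot}$ and cover the flow $\phi_t$ of $\rho(h_t)$. By \eqref{eq:tors}, a path $\sigma(t)$ in $E$ over an integral curve of $\rho(h_t)$ satisfies
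\begin{equation}\label{eq:flow}
\Psi_t\tfrac{d}{dt}\big(\Psi_t^{-1}\sigma\big)=\nabla_t\sigma-\nabla_{\rho\sigma}h_t+\rho^*\la\nabla h_t,\sigma\ra+C(h_t,\sigma).
\end{equation}

\subsection{The index of two Lagrangian subbundles}\label{sec:index}
Let $\Lambda,\Lambda'$ be Lagrangian subbundles of a vector bundle with a split pairing over a compact manifold $X$. Choose an orthogonal decomposition $E_+\oplus E_-$ of this bundle into definite parts. Then $\Lambda,\Lambda'$ are graphs of isometries $g,g':E_+\to E_-$, and we put
\[
\kappa(\Lambda,\Lambda')=[E_+\otimes\mathbb C,\ g^{-1}g']\in K^{-1}(X).
\]
This class is homotopy invariant, hence independent of the decomposition, and it is additive under direct sums. It vanishes in three cases:
\begin{itemize}
\item if $\Lambda=\Lambda'$;
\item if $\Lambda\cap\Lambda'=0$, because $g^{-1}g'$ then has no eigenvalue $1$ and is homotopic to $-1$;
\item if $\dim X\le2$, because $\det(g^{-1}g')=\pm1$ and $SU$ is $2$-connected.
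\end{itemize}

We need one consequence of Bott periodicity \cite[\S3]{At}, the exactness of
\begin{equation}\label{eq:bott}
KO(X)\xrightarrow{\ [F]\mapsto[F,-1]\ }KO^{-1}(X)\xrightarrow{\ \otimes\mathbb C\ }K^{-1}(X).
\end{equation}
Note that $2[F,-1]=0$.

\section{Preliminaries II: the two sigma models}\label{sec:ft}

Let $\Sigma$ be a closed oriented surface. For a bivector $\pi$ on $N$, the PSM has a superfield $(Y,V):T[1]\Sigma\to T^*[1]N$ and action
\[
S_{PSM}=\int_{T[1]\Sigma}V_i\,dY^i+\tfrac12\pi^{ij}V_iV_j=\int_{T[1]\Sigma}V(dY)-\tfrac12V(\pi^\sharp V),
\]
where $\pi^\sharp\alpha=\pi(\alpha,\cdot)$.

The Courant algebroid $E$ corresponds to a symplectic $Q$-manifold $\cM$ of degree $2$, which $\nabla$ identifies with $E[1]\oplus T^*[2]M$. With the signs of \cite{Roy}, the CSM has superfields $(\bX,\bE,\bP)$ of degrees $0,1,2$ and action
\begin{equation}\label{eq:CSM}
S_{CSM}=\int_{T[1](\Sigma\times I)}\bP(d\bX)+\tfrac12\la\bE,\nabla\bE\ra-\bP(\rho\,\bE)+\tfrac16C(\bE,\bE,\bE).
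\end{equation}
The BV $2$-form is the differential of $\int\bP(\delta\bX)+\frac12\la\bE,\nabla_\delta\bE\ra$.

A Lagrangian subbundle $L$ defines a Lagrangian submanifold $\cL\subset\cM$. On it $\bE$ lies in $L$ and $\bP$ is a quadratic function of $\bE$, which is zero if $\nabla$ preserves $L$. We require the fields to lie in $\cL_i$ at $t=i$, for $i=0,1$. The submanifold $\cL$ is tangent to $Q$ exactly when $L$ is Dirac. If both $L_i$ are Dirac, the Hamiltonian vector field $Q_{\mathfrak F}$ of $S_{CSM}$ is tangent to the boundary conditions and squares to zero.

We expand the superfields along $I$ as
\[
\bX=x+dt\,x^+,\qquad\bE=\epsilon+dt\,a,\qquad\bP=p+dt\,\eta .
\]
The coefficients are superfields on $\Sigma$ depending on $t$. The degree is $-1$ for $x^+$, $0$ for $x$ and $a$, $1$ for $\epsilon$ and $\eta$, and $2$ for $p$. The condition $x^+=0$ does not depend on coordinates, and under it the other coefficients are tensorial.

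A {\bf classical field} is a degree-preserving map $T[1](\Sigma\times I)\to\cM$ satisfying the boundary conditions. Thus $x^+=0$, $x$ and $a$ are functions, $\epsilon$ and $\eta$ are $1$-forms on $\Sigma$, and $p$ is a $2$-form on $\Sigma$. A {\bf classical solution} is a classical field at which $S_{CSM}$ is critical, that is, a $Q$-map.

For Dirac boundary conditions, consider functions $H=\sigma+dt\,f$ of degree $1$ on $\cM\times T[1](\Sigma\times I)$. Here $\sigma\in\Gamma(E)$ and $f\in C^\infty(M)$ have compact support and depend on the point of $\Sigma\times I$, and $\sigma\in\Gamma(L_i)$ at $t=i$. Let $X_H$ be the Hamiltonian vector field along $\cM$. The vector field $[Q+d,X_H]$ has degree $0$, commutes with $Q+d$, and is tangent to $\cL_i$ at $t=i$. So its flow, with $H$ allowed to depend on the flow parameter, takes classical solutions to classical solutions. These flows are {\bf gauge transformations}, and solutions related by them are {\bf gauge equivalent}.

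\section{The linear model along a path}\label{sec:lin}

From now on $L_0,L_1$ are Lagrangian subbundles. We assume that they are Dirac only where we say so.

\subsection{Gauge directions}
A {\bf family} $\gamma:N\to\cP$ is a smooth map $N\times I\to E$ consisting of $E$-paths. A variation of $\gamma=(x,a)$ is a pair $(\delta x,\delta a)$, with $\delta a$ the covariant derivative. Let $\zeta=(\epsilon,\eta)$ be a section of $x^*(E\oplus T^*M)$ with $\epsilon(i)\in L_i$ for $i=0,1$. Define
\begin{equation}\label{eq:sharp}
\begin{aligned}
\sharp\zeta&=\big(\rho\epsilon,\ \nabla_t\epsilon+C(a,\epsilon)-\rho^*\eta\big),\\
\mu\big(\zeta,(\delta x,\delta a)\big)&=\int_0^1\big(\eta(\delta x)+\la\epsilon,\delta a\ra\big)dt .
\end{aligned}
\end{equation}
On $E$-paths these do not depend on the connection. Indeed, by \eqref{eq:tors}, passing to $\nabla+\Gamma$ is compensated by $\delta a\mapsto\delta a+\Gamma_{\delta x}a$ and $\eta\mapsto\eta-\la\epsilon,\Gamma a\ra$. A homotopy of families $\gamma_s$ is a {\bf gauge homotopy} if $\partial_s\gamma_s=\sharp\zeta_s$ for some smooth $\zeta_s$.

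Given a family, choose compactly supported sections $h_t(u)\in\Gamma(E)$, smooth in $(u,t)\in N\times I$, such that $h_t(u)=a(u,t)$ and $\nabla h_t(u)=0$ at the point $x(u,t)$. The maps $T\phi_t$ and $\Psi_t$ identify $x^*TM$ and $x^*E$ with the fibres
\[
T_0=T_{x(0)}M,\qquad E_0=E_{x(0)},
\]
compatibly with anchors and pairings. By \eqref{eq:flow}, the operator $\nabla_t+C(a,\cdot)$ becomes $d/dt$. The linearization of $\dot x-\rho a$ becomes $\frac d{dt}\delta x-\rho\,\delta a$. The boundary conditions become
\[
\Lambda_0=L_0|_{x(0)},\qquad\Lambda_1=\Psi_1^{-1}\big(L_1|_{x(1)}\big).
\]
A variation through $E$-paths is therefore determined by
\[
(y,b)=(\delta x(0),\delta a)\in\cT:=T_0\oplus C^\infty(I,E_0),\qquad\text{with }\ \delta x(t)=y+\rho\textstyle\int_0^tb .
\]

Put $\xi=\int_0^1\eta$ and $e(t)=\epsilon(t)+\rho^*\int_t^1\eta$. The map $(\epsilon,\eta)\mapsto(\xi,e)$ is onto
\[
\cD=\{(\xi,e)\in T_0^*\oplus C^\infty(I,E_0)\ :\ e(0)-\rho^*\xi\in\Lambda_0,\ e(1)\in\Lambda_1\}.
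\]
Its kernel consists of the {\bf shifts} $(\rho^*\beta,\dot\beta)$ with $\beta(0)=\beta(1)=0$. The maps \eqref{eq:sharp} descend to $\sharp:\cD\to\cT$ and $\mu:\cD\times\cT\to\bR$, given by
\begin{equation}\label{eq:model}
\sharp(\xi,e)=(\rho e(0),\dot e),\qquad\mu\big((\xi,e),(y,b)\big)=\xi(y)+\int_0^1\la e,b\ra\,dt .
\end{equation}
The pairing $\mu$ separates points on both sides. Since $\rho\rho^*=0$, we have $\la e(0),e(0)\ra=2\xi(\rho e(0))$, and $\la e(1),e(1)\ra=0$. Hence $\mu(\zeta,\sharp\zeta)=0$, that is,
\begin{equation}\label{eq:skew}
\mu(\zeta,\sharp\zeta')=-\mu(\zeta',\sharp\zeta).
\end{equation}
Over a family, $\cT$ and $\cD$ are vector bundles. A map into them is called smooth if it is jointly smooth with $t$.

\subsection{Transversal and cosymplectic maps}
Let $j:W\to\cT$ be a linear map with $\dim W<\infty$. Write $j^*\zeta=\mu(\zeta,j\,\cdot)\in W^*$ for $\zeta\in\cD$, and put
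\[
D_j=\{(w,j^*\zeta):\sharp\zeta=jw\}\subset W\oplus W^*,\qquad\cK=\ker j^*\subset\cD .
\]

\begin{definition}\label{def:trans}
The map $j$ is {\bf transversal} if $\sharp\zeta=0$ and $j^*\zeta=0$ imply $\zeta=0$. It is {\bf cosymplectic} if $\sharp\zeta=jw$ and $j^*\zeta=0$ imply $w=0$ and $\zeta=0$. A family $\gamma:N\to\cP$ is transversal, cosymplectic or {\bf immersed} if $j=d\gamma$ is transversal, cosymplectic or injective at every point.
\end{definition}

\begin{lemma}\label{lem:lin}
Write $jw=(y(w),b(w))$.
\begin{enumerate}
\item[(a)] Transversality is an open condition that involves only $y$ and $\int_0^1b$. If it holds, then $\cT=jW+\sharp\cD$, the subspace $D_j$ is Lagrangian, and each of its elements determines $\zeta$ uniquely. Both $D_j$ and $\zeta$ depend smoothly on the data.
\item[(b)] The map $j$ is cosymplectic if and only if it is transversal and $D_j$ is the graph of a bivector $\pi$. This is an open condition. If it holds, then $j$ is injective, $\dim\ker\pi^\sharp\le m+r$, and
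\[
\cD=\sharp^{-1}(jW)\oplus\cK,\qquad\cT=jW\oplus\sharp\cK .
\]
Moreover, the skew form $q(k,k')=\mu(k',\sharp k)$ on $\cK$ is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The solutions of $\sharp\zeta=jw$ are given by $e(t)=e_0+\rho^*\xi+\int_0^tb(w)$, where $(w,e_0,\xi)$ lies in the kernel of the map $\Theta:W\oplus\Lambda_0\oplus T_0^*\to T_0\oplus E_0/\Lambda_1$,
\[
\Theta(w,e_0,\xi)=\Big(y(w)-\rho e_0,\ \big[e_0+\rho^*\xi+\textstyle\int_0^1b(w)\big]\Big).
\]
A pair $(\xi',e')\in T_0^*\oplus\Lambda_1$ annihilates the image of $\Theta$ exactly when
\[
e'-\rho^*\xi'\in\Lambda_0,\qquad\rho e'=0,\qquad\xi'(y(w))+\big\la e',\textstyle\int_0^1b(w)\big\ra=0\quad\text{for all }w .
\]
Regarding $e'$ as a constant path, these pairs are the elements of $\ker\sharp\cap\cK$. So $j$ is transversal if and only if $\Theta$ is onto.

In that case the equation $\sharp\zeta=jw+\tau$ is solvable for every $\tau\in\cT$, since it only adds an inhomogeneous term to $\Theta=0$. Also $\ker\Theta$ has dimension $\dim W$ and varies smoothly. It maps injectively onto $D_j$ by transversality, and $D_j$ is isotropic by \eqref{eq:skew}.

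(b) Being cosymplectic means being transversal with $D_j\cap W=0$, which gives the first claim and the openness. Taking $\zeta=0$ shows that $j$ is injective. We have $\ker\pi^\sharp\cong\ker\sharp\subset T_0^*\oplus\Lambda_1$. The map $j^*:\sharp^{-1}(jW)\to W^*$ is bijective, which gives the first decomposition. The second then follows from (a) and the definition. Finally, if $q(\cdot,k)=0$, then $\mu(k,\cdot)$ vanishes on $jW\oplus\sharp\cK=\cT$, so $k=0$.
\end{proof}

\section{Lie-theoretic results and their field-theoretic application}\label{sec:main}

\subsection{The Dirac structure on a transversal family}
For a transversal family $\gamma:N\to\cP$, Lemma~\ref{lem:lin} gives a Lagrangian subbundle $D_N=D_{d\gamma}\subset\bT N$. Each of its elements has boundary values $\epsilon(0)\in L_0$ and $\epsilon(1)\in L_1$, since shifts do not affect these. Denote the resulting bundle maps by $\epsilon_0:D_N\to L_0$ and $\epsilon_1:D_N\to L_1$.

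\begin{theorem}\label{thm:dirac}
We have $\Upsilon_{D_N}=\epsilon_1^*\Upsilon_{L_1}-\epsilon_0^*\Upsilon_{L_0}$. In particular, if $L_0$ and $L_1$ are Dirac, then so is $D_N$.
\end{theorem}

\begin{proof}
Regard $h_t$ as a section of the product Courant algebroid $E\times\bT N$ over $M\times N$, and let $\hat\Psi_t$ be its flow. It carries $S_0$ to $S_t$, where $S_t=\{(x(u,t),u):u\in N\}$.

Write $d\gamma=(y,b)$, and let $(v,\alpha)$ be a section of $D_N$ with corresponding $(\xi,e)$. Define a section along $S_t$ by
\[
\sigma_t=\big(\Psi_te(t),\ v-\alpha_t\big),\qquad\alpha_t=y^*\xi+\int_0^t\la e,b(\cdot)\ra\,dt' ,
\]
so that $\alpha_1=\alpha$. Apply \eqref{eq:flow} with a product connection. Along $S_t$ the derivative of $h_t$ is zero in the $M$-directions and equals $\Psi_tb$ in the $N$-directions. Therefore a path $(\Psi_te,v-\alpha_t)$ is transported by $\hat\Psi_t$ exactly when
\[
\dot e=b(v),\qquad\dot v=0,\qquad\dot\alpha_t=\la e,b(\cdot)\ra .
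\]
These equations hold, so $\sigma_t=\hat\Psi_t\sigma_0$. The anchor of $\sigma_0$ is $(y(v),v)$, which is tangent to $S_0$.

Now take three sections of $D_N$. Since $\hat\Psi_1$ is an automorphism, $\Upsilon$ has the same value on the three sections $\sigma_0$ as on the three sections $\sigma_1$. We have
\[
\sigma_0=(\epsilon(0),v)+\rho^*(\xi,-y^*\xi),\qquad\sigma_1=(\epsilon(1),v-\alpha).
\]
The covector $(\xi,-y^*\xi)$ is conormal to $S_0$, so by Lemma~\ref{lem:ups} we may drop it. Evaluate $\Upsilon$ along $S_i$ using \eqref{eq:tors} and a product connection that preserves $L_i$. The result is the sum of $\Upsilon_{L_i}$ on the first components and $\Upsilon$ of $\bT N$ on the second components. The latter vanishes on vector fields and changes sign under $\alpha\mapsto-\alpha$. Hence $\epsilon_0^*\Upsilon_{L_0}=\epsilon_1^*\Upsilon_{L_1}-\Upsilon_{D_N}$.
\end{proof}

With Lemma~\ref{lem:lin}(b), this proves Theorem~\ref{thm:B}(a). If $N'\to N\to\cP$ is also transversal, then by definition $D_{N'}$ is the backward image of $D_N$.

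\begin{lemma}\label{lem:moser}
Let $\gamma_s:N\to\cP$ be a smooth homotopy of cosymplectic families. There is a unique time-dependent vector field $Z_s$ on $N$ such that
\[
\partial_s\gamma_s+d\gamma_s(Z_s)=\sharp k_s\quad\text{with }k_s\in\cK .
\]
If $L_0$ and $L_1$ are Dirac, its flow, where defined, takes $\pi_0$ to $\pi_s$.
\end{lemma}

\begin{proof}
Existence and uniqueness follow from Lemma~\ref{lem:lin}(b). The family on $N\times[0,1]$ is transversal. Since $k_s\in\cK$ and $\mu(k_s,\sharp k_s)=0$, the pair $(\partial_s+Z_s,0)$ is a section of its Dirac structure. The flow of $\partial_s+Z_s$ therefore preserves that Dirac structure, and so it relates the backward images on the slices.
\end{proof}

\subsection{Existence of cosymplectic families}
Let $X$ be a compact manifold of dimension $d$, possibly with boundary, and let $\gamma:X\to\cP$ be a family. Put $\kappa(\gamma)=\kappa(x(0)^*L_0,x(0)^*L_1)$. The homotopy $\Psi_t^{-1}(L_1|_{x(t)})$ shows that $\kappa(\gamma)=\kappa(\Lambda_0,\Lambda_1)$. The next theorem contains Theorem~\ref{thm:B}(b).

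\begin{theorem}\label{thm:exist}\
\begin{enumerate}
\item[(a)] If $\gamma$ is homotopic to a family that factors through a cosymplectic one, then $\kappa(\gamma)=0$.
\item[(b)] If $\gamma$ is immersed and $\kappa(\gamma)=0$, then $\gamma$ extends to a cosymplectic family on a manifold $N\supset X$ with $\dim N\le m+r+3d$.
\item[(c)] Every $\gamma$ is gauge homotopic to an immersed family.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
We show that every transversal bundle map $j:W\to\cT$ over $X$ satisfies
\begin{equation}\label{eq:ind}
\kappa(W,D_j)=\kappa(\Lambda_0,\Lambda_1).
\end{equation}
This proves (a), because the left side vanishes when $j$ is cosymplectic and $\kappa(\gamma)$ is homotopy invariant.

For any $j':W'\to\cT$, all the maps $j\oplus sj'$ are transversal, and $D_{j\oplus0}=D_j\oplus W'$. So the left side of \eqref{eq:ind} is the same for $j$ and $j\oplus j'$. By symmetry it does not depend on $j$.

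We compute it for the inclusion $j_{st}$ of $T_0\oplus E_0$ into $\cT$ as constant paths. This map stays transversal when $\rho$ is replaced by $s\rho$ in the linear model, so we may assume $\rho=0$. Then
\[
D_{j_{st}}=T_0^*\oplus\big\{\big(e_1-e_0,\tfrac12(e_0+e_1)\big):e_i\in\Lambda_i\big\}.
\]
The first summand contributes zero. The displayed map is an isometry $\overline{E_0}\oplus E_0\to E_0\oplus E_0^*$, where the bar reverses the pairing, and it takes the antidiagonal to $E_0$. Write $\Lambda_i$ as the graph of $g_i:E_+\to E_-$. The automorphism that compares the antidiagonal with $\Lambda_0\oplus\Lambda_1$ is
\[
\begin{pmatrix}0&-g_1\\-g_0^{-1}&0\end{pmatrix}\quad\text{on }E_-\oplus E_+ .
\]
After identifying $E_-$ with $E_+$ by $g_0$, it is a constant $2\times2$ matrix times $1\oplus g_0^{-1}g_1$. Its complex class is therefore $\kappa(\Lambda_0,\Lambda_1)$.
\end{proof}

\begin{proof}[Proof of (b)]
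\emph{Step 1. There is an injective transversal $j:W\to\cT$ extending $d\gamma$ such that $D_j$ is homotopic to $W^*$ through Lagrangian subbundles.}

Start with $j=d\gamma\oplus j_{st}$. A metric on $W$ identifies Lagrangian subbundles of $W\oplus W^*$ with orthogonal automorphisms of $W$, so that $W$ corresponds to $1$ and $W^*$ to $-1$. Let $D_j$ correspond to $g$. By \eqref{eq:ind} and \eqref{eq:bott}, we have $[W,-g]=[F,-1]$ in $KO^{-1}(X)$ for some bundle $F$. Then $-(g\oplus1_F)$ has class $2[F,-1]=0$. On a trivial bundle of even rank, $1$ is homotopic to $-1$. So after adding such a bundle to $F$, the automorphism $g\oplus1_F$ is homotopic to $-1$. It corresponds to $D_{j\oplus0}$, and we replace $j$ by $j\oplus0$.

To achieve injectivity, write $W=TX\oplus W'$ and choose bundle maps $u_1,\dots,u_c:W'\to E_0$ with no common kernel. For an integer $n\ge1$ put $\lambda_l=2\pi ln$, and add to $j$ the map
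\[
w'\mapsto\Big(0,\ \sum_l\cos(\lambda_lt)\,u_lw'\Big).
\]
This term has zero mean. By Lemma~\ref{lem:lin}(a), adding any multiple of it preserves transversality, so the homotopy class of $D_j$ is unchanged. Suppose that the new map kills $v+w'$. Taking Fourier coefficients at the frequencies $\lambda_l$ gives $|w'|\le o(1)(|v|+|w'|)$ as $n\to\infty$, uniformly on $X$. Injectivity of $d\gamma$ gives $|v|\le\mathrm{const}\cdot|w'|$. Hence $v=w'=0$ for large $n$.

\smallskip
\emph{Step 2. An auxiliary skew form.}
Let $D\subset W\oplus W^*$ be a Lagrangian subbundle and $F$ a vector bundle. Call a skew form $B$ on $W\oplus F$ \emph{adapted} to $D$ if
\[
(w,\alpha)\in D\ \text{ and }\ B(w+f,\cdot)=\alpha\circ\pr_W\quad\Longrightarrow\quad w=0,\ f=0 .
\]
This is an open condition on $B$. We claim that $D_j$ has an adapted form that vanishes on $W\times W$.

The subbundle $W^*$ has an adapted form, with $F=0$. The existence of an adapted form is preserved by automorphisms of $W$. It is preserved by $(w,\alpha)\mapsto(w,\alpha+B_0(w,\cdot))$ for a $2$-form $B_0$, on replacing $B$ by $B+B_0$. It is also preserved by $(w,\alpha)\mapsto(w+\beta(\alpha,\cdot),\alpha)$ for a bivector $\beta$. To see this, use on $W\oplus(F\oplus W\oplus W^*)$, with elements $z=(w';f,w,\sigma)$, the form
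\[
B'(z_1,z_2)=B(w_1+f_1,w_2+f_2)+\sigma_1(w_2'-w_2)-\sigma_2(w_1'-w_1)+\beta(\sigma_1,\sigma_2).
\]
The equation $B'(z,\cdot)=\alpha\circ\pr_{w'}$ says that $\sigma=\alpha$, that $B(w+f,\cdot)=\alpha\circ\pr_W$, and that $w'=w+\beta(\alpha,\cdot)$. So $B'$ is adapted to the transformed subbundle.

By block factorization, every orthogonal automorphism of $W\oplus W^*$ close to the identity is a product of these three kinds of maps. A homotopy of Lagrangian subbundles is induced by a path of orthogonal automorphisms, and $X$ is compact. Hence $D_j$ has an adapted form. One more use of $B'$, with $\beta=0$, makes it vanish on $W\times W$.

\smallskip
\emph{Step 3. Realizing the form by gauge directions.}
A bundle map $\psi:F\to\cD$ defines a skew form $B_\psi$ on $W\oplus F$ by
\[
B_\psi(w,w')=0,\qquad B_\psi(w,f)=\mu(\psi f,jw),\qquad B_\psi(f,f')=\mu(\psi f',\sharp\psi f).
\]
If $B_\psi$ is adapted to $D_j$, then $j\oplus\sharp\psi$ is cosymplectic. Indeed, suppose that $\sharp\zeta=jw+\sharp\psi f$ and that $\mu(\zeta,\cdot)$ vanishes on $jW+\sharp\psi F$. Then $\alpha=j^*(\zeta-\psi f)=-j^*\psi f$ satisfies $(w,\alpha)\in D_j$. Moreover
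\[
B_\psi(w+f,w')=\alpha(w'),\qquad B_\psi(w+f,f')=\mu(\psi f',\sharp\zeta)=-\mu(\zeta,\sharp\psi f')=0 .
\]
So $w=f=0$, and $\zeta=0$ by transversality.

It remains to approximate the form $B$ of Step 2 by some $B_\psi$. Since $j$ is injective and $\mu$ separates points, $j^*:\cD\to W^*$ is fibrewise onto. A partition of unity gives $\psi_0$ with $B_{\psi_0}=B$ on $W\times F$. As $E_0\ne0$, every bilinear form on $F$ is a finite sum $\sum_l\la u_lf,u_l'f'\ra$ for bundle maps $u_l,u_l':F\to E_0$. Write the restriction of $B-B_{\psi_0}$ to $F$ in this way, and put $\psi_nf=(0,e)$ with
\[
e(t)=\sum_l\lambda_l^{-1/2}\big((1-\cos\lambda_lt)\,u_lf+\sin(\lambda_lt)\,u'_lf\big),\qquad\lambda_l=2\pi ln .
\]
This path vanishes at both ends, so $\psi_nf\in\cD$. By orthogonality of the trigonometric functions,
\[
\mu(\psi_nf',\sharp\psi_nf)=\tfrac12\sum_l\big(\la u_lf,u_l'f'\ra-\la u_lf',u_l'f\ra\big)=(B-B_{\psi_0})(f,f').
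\]
The pairings of $\psi_nf$ with $jW$ and with $\sharp\psi_0F$ are $O(n^{-1/2})$. Using \eqref{eq:skew} for the remaining cross term, we conclude that $B_{\psi_0+\psi_n}\to B$ uniformly.

\smallskip
\emph{Step 4. Lowering the rank.}
We now have a cosymplectic map $j:W\to\cT$ extending $d\gamma$, with bivector $\pi$. On the annihilator $TX^\circ\subset W^*$, the form $\pi$ has rank at least $\rk W-m-r-2d$ at each point. Suppose that $\rk W>m+r+3d$. Then this rank exceeds $d$, so by Sard's theorem a generic section $\alpha_1$ of $TX^\circ$ is nowhere in the kernel of $\pi|_{TX^\circ}$. Choose a section $\alpha_2$ of $TX^\circ$ with $\pi(\alpha_1,\alpha_2)=1$.

The restriction of $j$ to $W''=\ker\alpha_1\cap\ker\alpha_2\supset TX$ is again cosymplectic. Indeed, if $\sharp\zeta=jw$ with $w\in W''$ and $j^*\zeta|_{W''}=0$, then $j^*\zeta$ is a combination of $\alpha_1,\alpha_2$ with $\pi^\sharp j^*\zeta=w\in W''$. This forces $j^*\zeta=0$. Repeating the step, we reach $\rk W\le m+r+3d$.

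\smallskip
\emph{Step 5. Integration.}
Write $W=TX\oplus W'$. For $w'\in W'_u$ with $jw'=(y,b)$, choose a compactly supported section $\hat b_t\in\Gamma(E)$, linear in $w'$ and smooth in $(u,t)$, with value $\Psi_tb(t)$ at $x(u,t)$. Assign to $w'$ the $E$-path obtained by evaluating $h_t(u)+\hat b_t$ along the integral curve of its anchor that starts at $\exp y$. Here $\exp$ refers to any complete metric on $M$. This is a family on the total space of $W'$ whose differential along the zero section is $j$. By openness it is cosymplectic on a neighbourhood $N$ of the zero section.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\tau_s:I\to I$ be smooth maps with $\tau_s(0)=0$. The reparametrized paths $a_s=\dot\tau_s\cdot(a\circ\tau_s)$ satisfy $\partial_s\gamma_s=\sharp(\epsilon,0)$ with $\epsilon=\partial_s\tau_s\cdot(a\circ\tau_s)$. So they form a gauge homotopy if $\tau_s(1)=1$ for all $s$, or if $a(\tau_s(1))\in L_1$ for all $s$. By the first case we may assume that $a=0$ on $[\frac12,1]$.

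Choose an immersion $(F_1,\dots,F_c):X\to\bR^c$ and compactly supported sections $\sigma_l$ of $L_1$ with no common zero on the set of endpoints $x(X,1)$. Choose nonzero functions $\chi_{il}$ with disjoint supports in $(\frac23,1)$. For $u\in X$, replace the second half of the path by the path generated by $\sum_{i,l}\chi_{il}(t)F_i(u)\sigma_l$. Squeezing $[\frac12,1]$ into $[\frac12,\frac23]$ shows, by the second case, that the new family is gauge homotopic to the old one.

After scaling down the $F_i$, each added path stays in a set on which some $\sigma_l$ has no zero. Suppose that $v\in T_uX$ gives $\delta x=0$ and $\delta a=0$. Then $\chi_{il}(t)\,dF_i(v)\,\sigma_l(x(t))=0$ for all $i,l,t$. Hence $dF_i(v)=0$ for all $i$, and $v=0$.
\end{proof}

\subsection{Field-theoretic application}
Set $x^+=0$ in \eqref{eq:CSM}, extract the coefficient of $dt$, and integrate by parts on $\Sigma$. The integrand on $T[1]\Sigma\times I$ becomes
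\[
p(\dot x-\rho a)+\eta(d_\Sigma x)+\la\epsilon,\nabla_\Sigma a\ra-\eta(\rho\epsilon)-\tfrac12\la\epsilon,\nabla_t\epsilon\ra+\tfrac12C(a,\epsilon,\epsilon).
\]
Put $\gamma=(x,a)$ and $\zeta=(\epsilon,\eta)$, and recall that $\zeta$ is odd. In the notation \eqref{eq:sharp},
\begin{equation}\label{eq:S}
S_{CSM}\big|_{x^+=0}=\int_{T[1]\Sigma}\Big(\int_0^1p(\dot x-\rho a)\,dt+\mu(\zeta,d_\Sigma\gamma)-\tfrac12\mu(\zeta,\sharp\zeta)\Big).
\end{equation}
So $p$ is a Lagrange multiplier for the $E$-path equation. A classical solution defines a family $\gamma:\Sigma\to\cP$, and varying $\zeta$ gives $d_\Sigma\gamma=\sharp\zeta$.

Let $\gamma_N:N\to\cP$ be a cosymplectic family with bivector $\pi$. The {\bf gauge-fixed fields} determined by $N$ form the set $\cC_N$ on which $x^+=0$ and $\gamma=\gamma_N\circ Y$ for a superfield $Y:T[1]\Sigma\to N$. On $\cC_N$ put $V=j^*\zeta$, with $j=d\gamma_N$. By Lemma~\ref{lem:lin}(b), the class of $\zeta$ in $\cD$ decomposes as
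\[
\zeta_V+k,\qquad\sharp\zeta_V=j\pi^\sharp V,\quad k\in\cK .
\]

\begin{theorem}\label{thm:split}\
\begin{enumerate}
\item[(a)] On $\cC_N$ we have $S_{CSM}=S_{PSM}(Y,V)+\frac12\int_{T[1]\Sigma}q_Y(k,k)$. The BV $2$-form restricts to the pullback of the BV $2$-form of the PSM.
\item[(b)] Let $L_0,L_1$ be Dirac. A classical solution of the CSM in $\cC_N$ has $k=0$, and $(Y,V)$ solves the PSM. Conversely, let $(Y,V)$ be a classical solution of the PSM and let $(\epsilon,\eta)$ represent $\zeta_V$. Then exactly one $p$ completes these fields to a classical solution of the CSM.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first term of \eqref{eq:S} vanishes on $\cC_N$, and the other two depend only on the class of $\zeta$ in $\cD$. The second term is $V(dY)$. We have $\mu(k,\sharp\zeta_V)=0$ because $k\in\cK$, and the other cross term vanishes by \eqref{eq:skew}. Hence
\[
-\tfrac12\mu(\zeta,\sharp\zeta)=-\tfrac12V(\pi^\sharp V)+\tfrac12q(k,k).
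\]
The computation of the $d_\Sigma$-terms of \eqref{eq:S}, with $\delta$ in place of $d_\Sigma$, shows that the potential of the BV $2$-form restricts to $\int\mu(\zeta,\delta\gamma)=\int V(\delta Y)$, up to an exact form.

(b) A solution in $\cC_N$ is critical for the restricted action, so the first claim follows from (a) and the nondegeneracy of $q$.

For the converse, choose any $p$ satisfying the boundary conditions, and call the resulting classical field $\Phi$. By (a), $\Phi$ is critical for $S_{CSM}|_{\cC_N}$. Consider the vector $Q_{\mathfrak F}(\Phi)$. Up to sign, its $x^+$-component is $\dot x-\rho a=0$. Its $\gamma$-component is $d_\Sigma\gamma-\sharp\zeta$, which vanishes because $dY=\pi^\sharp V$. Its $p$-component is a $3$-form on $\Sigma$ and vanishes too. What remains is the $\zeta$-component $G$. It is a $2$-form on $\Sigma$ that satisfies the boundary conditions on $\zeta$, because the $L_i$ are Dirac. Up to sign,
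\[
dS_{CSM}(\delta\Phi)=\int_\Sigma\mu(G,\delta\gamma)\quad\text{at }\Phi .
\]

The $\gamma$-component of $Q_{\mathfrak F}^2=0$ at $\Phi$ reads $\sharp G=0$. Criticality on $\cC_N$ gives $j^*G=0$. By transversality, $G$ is a shift $(\rho^*\beta,\dot\beta)$ for a unique $2$-form $\beta$ vanishing at $t=0,1$.

The possible choices of $p$ differ by $2$-forms $\beta'$ vanishing at $t=0,1$. Adding $\beta'$ to $p$ adds $\int\beta'(\dot x-\rho a)$ to the action. After integration by parts, the differential of this term is $-\int_\Sigma\mu\big((\rho^*\beta',\dot\beta'),\delta\gamma\big)$. Hence exactly one choice of $p$ gives $G=0$.
\end{proof}

Two more lemmas show that the gauge condition $\gamma\in N$ can be attained.

\begin{lemma}\label{lem:lift}
Let $L_0,L_1$ be Dirac and let $\gamma_s:\Sigma\to\cP$ be a gauge homotopy. Every classical solution with paths $\gamma_0$ is gauge equivalent to one with paths $\gamma_1$.
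\end{lemma}

\begin{proof}
Write $\partial_s\gamma_s=\sharp\zeta_s$. On $x^+=0$ the $\gamma$-component of $Q_{\mathfrak F}$ is $d_\Sigma\gamma-\sharp\zeta$, up to sign. So the infinitesimal gauge transformation generated by $H=\sigma+dt\,f$ moves $\gamma$ by $\sharp(\epsilon,\eta)$, where $(\epsilon,\eta)$ are the components of $X_H$ along the field. Up to signs, $\epsilon=\sigma(x)$, and $\eta$ is $df|_x$ plus a term determined by $\nabla\sigma$ and $a$.

We can therefore choose $H_s$ with components $\zeta_s$ along $\gamma_s$. First extend $\epsilon_s$ to $\sigma_s$, with values in $L_i$ at $t=i$. Then prescribe $df_s$ along $x_s$. At each point of $\Sigma\times I$, the flow of $H_s$ acts on $(x,a)$ by an ordinary differential equation on $E$, and $\gamma_s$ solves it. So the flow takes $\gamma_0$ to $\gamma_1$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $\gamma_N$ be cosymplectic and let $Y:\Sigma\to N$ be smooth. Every family $\gamma':\Sigma\to\cP$ that is sufficiently $C^\infty$-close to $\gamma_N\circ Y$ is gauge homotopic to a family that factors through $N$.
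\end{lemma}

\begin{proof}
For $z\in\Sigma$, the path $\gamma'(z)$ is generated by $h_t(Y(z))+c_t(z)$, where $c_t(z)$ is a small compactly supported section of $E$. Its initial point is the image of $x(Y(z),0)$ under the time-one flow of a small compactly supported vector field $v(z)$. We can take $c$ and $v$ smooth in $z$.

Let $U$ be a relatively compact neighbourhood of $Y(\Sigma)$. For $u\in U$, let $\Gamma_{z,s}(u)$ be the path generated by $h_t(u)+s\,c_t(z)$, starting at the image of $x(u,0)$ under the time-$s$ flow of $v(z)$. Then
\[
\Gamma_{z,0}=\gamma_N|_U,\qquad\Gamma_{z,1}(Y(z))=\gamma'(z).
\]
If $\gamma'$ is close enough, all the families $\Gamma_{z,s}$ are cosymplectic, and the vector fields $Z_{z,s}$ of Lemma~\ref{lem:moser} are small. Their integral curves $u_s(z)$ with $u_1(z)=Y(z)$ then stay in $U$ for $s\in[0,1]$. The families $z\mapsto\Gamma_{z,s}(u_s(z))$ form the required gauge homotopy.
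\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $\Sigma$. Every immersed family $\Sigma\to\cP$ has index zero by Section~\ref{sec:index}. By Theorem~\ref{thm:exist}(b), it extends to a cosymplectic family of dimension at most $m+r+6$. By Lemma~\ref{lem:open}, all nearby families are gauge homotopic into this extension. The space $C^\infty(\Sigma\times I,E)$ is second countable, so countably many such neighbourhoods cover the immersed families. There are also only countably many surfaces $\Sigma$ up to diffeomorphism.

Let $N$ be the disjoint union of the resulting cosymplectic families. It is immersed by Lemma~\ref{lem:lin}(b) and Poisson by Theorem~\ref{thm:dirac}. Theorem~\ref{thm:split} gives part (a) and the first half of part (b). By Theorem~\ref{thm:exist}(c), the paths of any classical solution are gauge homotopic to an immersed family, hence to a family in $N$. By Lemma~\ref{lem:lift} the solution is gauge equivalent to one in $\cC_N$. By Theorem~\ref{thm:split}(b), the latter is a lift.
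\end{proof}

\begin{remark}\label{rmk:formal}
The following reading in terms of path integrals is heuristic, and nothing above depends on it. As in \cite{CC}, one sets $x^+=0$, integrates over $p$ to impose the path equation, and divides by the shifts. One then imposes the gauge condition $\gamma\in N$. The remaining integral over $k$ is exactly Gaussian, and its Pfaffian changes only the measure on $Y$. This suggests that $\la\mathcal O\ra_{CSM}=\la\mathcal O_{red}\ra_{PSM(N,\pi)}$ in perturbation theory around any classical solution, where $\mathcal O_{red}$ is the Gaussian average of $\mathcal O$. We do not construct these measures.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Manin pairs}\label{sec:manin}
Let $L_0=L_1=L$ be Dirac. All indices vanish, and near the constant paths there is an explicit target. Choose a Lagrangian complement $A\cong L^*$, not necessarily involutive, and a metric connection preserving $A$ and $L$. For $u\in A$ near the zero section, let $\gamma(u)$ be the solution of
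\[
\dot x=\rho a,\qquad\nabla_ta=0,\qquad a(0)=u .
\]

\begin{proposition}\label{prop:germ}
This family is cosymplectic on a neighbourhood of the zero section $M\subset L^*$. The germ along $M$ of its Poisson structure depends only on $(E,L)$, up to a Poisson diffeomorphism fixing $M$.
\end{proposition}

\begin{proof}
At a point of $M$ we have $\Lambda_0=\Lambda_1=L$, and $j$ is the inclusion of $T_0\oplus A$ as constant paths. Suppose that $\sharp(\xi,e)=j(y,v)$ and $j^*(\xi,e)=0$. Then $\xi=0$ and $\int_0^1e\in A$. Also $v=e(1)-e(0)\in A\cap L=0$. So $e$ is a constant in $A\cap L=0$, and $y=\rho e(0)=0$. This proves the first claim.

Lagrangian complements of $L$, and connections on $L^*$, form affine spaces. So any two choices are joined by a homotopy of cosymplectic families near $M$ that is constant on $M$. The vector field of Lemma~\ref{lem:moser} vanishes on $M$, and its flow is the required diffeomorphism.
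\end{proof}

This applies, for instance, to the diagonal in $\mathfrak g\oplus\overline{\mathfrak g}$ for a compact semisimple Lie algebra $\mathfrak g$, which has no Dirac complement \cite{ARZ}.

\subsection{Lie bialgebroids and quasi-bialgebroids}
Let $E=A\oplus L$ with $A$ Dirac and $L=A^*$ Lagrangian, and take $L_0=L_1=L$. This is the double of a Lie quasi-bialgebroid, and of a Lie bialgebroid when $\Upsilon_L=0$. The bracket and anchor on $L$ define a linear bivector $\pi_A$ on $A$. If $A$ is integrable, $\pi_A$ integrates to a multiplicative bivector $\pi_G$ on the source-simply-connected groupoid $G_A$ \cite{MX,ILX}.

Let $\nabla$ preserve $A$ and $L$. Along an $A$-path the flow $\Psi_t$ then preserves $A$. With $A_0=A_{x(0)}$, the variations through $A$-paths form the space $\cT_A=T_0\oplus C^\infty(I,A_0)$. By \cite{CF}, the directions of $A$-homotopy form the subspace
\[
\cH=\{\sharp(0,e):e\in C^\infty(I,A_0),\ e(0)=e(1)=0\}.
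\]
Call a family of $A$-paths a {\bf slice} if its differential maps isomorphically onto a complement of $\cH$ in $\cT_A$. In the integrable case this says that the induced map $\varphi:N\to G_A$ is a local diffeomorphism. The images of such maps cover $G_A$.

\begin{proposition}\label{prop:bialg}
Every slice is cosymplectic, whether or not $A$ is integrable. If $A$ is integrable, the bivector of the slice is $\varphi^*\pi_G$.
\end{proposition}

\begin{proof}
The elements $(0,e)$ in the definition of $\cH$ pair to zero with $\cT_A$. Suppose that $\zeta=(\xi,e)$ satisfies $\sharp\zeta=jw$ and $j^*\zeta=0$. By \eqref{eq:skew}, $\mu(\zeta,\cdot)$ vanishes on $\cH$, and hence on $\cT_A$. So $\xi=0$ and $e$ takes values in $A_0$. Its endpoints lie in $\Lambda_i\cap A_0=0$. Thus $jw\in\cH$, so $w=0$ and $\zeta=0$.

Now let $A$ be integrable. The pairing of $T^*G_A$ with $TG_A$ and the bivector $\pi_G$ are groupoid cocycles. They differentiate to the pairing of $T^*A$ with $TA$ and to $\pi_A$ \cite{MX,BC}. Represent covectors $\alpha,\alpha'$ at $\varphi(u)$ by $T^*A$-paths $\zeta,\zeta'$ over the path $a(u,\cdot)$. Using $\nabla$, these are pairs $(\epsilon,\eta)$ with $\epsilon(t)\in L$. Integrating the two cocycles shows that $\mu(\zeta,\cdot)|_{\cT_A}$ is the pullback of $\alpha$, and that
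\[
\pi_G(\alpha,\alpha')=\int_0^1\pi_A(\zeta,\zeta')\,dt .
\]
By \eqref{eq:tors} we have $\pi_A(\zeta,\zeta')=\eta'(\rho\epsilon)-\eta(\rho\epsilon')+C(a,\epsilon,\epsilon')$. Since $\la\nabla_t\epsilon,\epsilon'\ra=0$, it follows that $\pi_G(\alpha,\alpha')=\mu(\zeta',\sharp\zeta)$.

As $\mu(\zeta,\cdot)$ vanishes on $\cH$, equation \eqref{eq:skew} shows that $\sharp\zeta\in\cT_A$. Write $\sharp\zeta=jv+\sharp(0,e)$ with $\sharp(0,e)\in\cH$. Then $(v,\varphi^*\alpha)\in D_N$, and $\alpha'(\varphi_*v)=\mu(\zeta',\sharp\zeta)=\pi_G(\alpha,\alpha')$.
\end{proof}

For Lie bialgebroids, the slices thus glue to the Poisson groupoid of \cite[Thm.~5.5]{CC}. Combining Propositions~\ref{prop:germ} and~\ref{prop:bialg}, we see that the Poisson germ of $G_A$ along its units depends only on the Manin pair $(A\oplus A^*,A^*)$. For duals of triangular bialgebroids this recovers a linearization theorem of Smilde \cite{Sm}.

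For Lie quasi-bialgebroids, Theorem~\ref{thm:split}(a) still applies, since it does not use involutivity. It reduces the CSM action to the sigma model action of the quasi-Poisson groupoid $(G_A,\pi_G)$. The failure of the master equation is measured by the Jacobiator. By Theorem~\ref{thm:dirac}, this is the difference of the two boundary terms $\epsilon_1^*\Upsilon_L$ and $\epsilon_0^*\Upsilon_L$. If $\Upsilon_L=\rho^*\Omega$ for a closed $3$-form $\Omega$ on $M$, then $\pi_G$ is a twisted Poisson structure with $3$-form $x(1)^*\Omega-x(0)^*\Omega$. This is the type of answer anticipated in \cite[Rmk.~5.7]{CC}.

\subsection{A nonzero index, and Dirac manifolds}
Let $M=S^3$ be the unit quaternions, and let $E=M\times(\mathbb H\oplus\overline{\mathbb H})$ with zero anchor and bracket. Every Lagrangian subbundle is Dirac. Let $L_0$ be the graph of the identity, and let $L_1|_x$ be the graph of left multiplication by $x$. The complexification of left multiplication is two copies of the defining representation of $SU(2)$. So the family of zero paths $S^3\to\cP$ has index twice a generator of $K^{-1}(S^3)\cong\mathbb Z$. By Theorem~\ref{thm:exist}(a), it cannot be deformed into any cosymplectic family. The index is therefore a real obstruction from dimension three on, even for the double of a Lie bialgebroid.

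Finally, take $E=\bT M$, $L_0=TM$ and $L_1=L$ an arbitrary Dirac structure. By \eqref{eq:model}, the zero paths form a transversal family $M\to\cP$ with $D_M=L$. This yields a statement that no longer mentions paths.

\begin{corollary}
A Dirac structure $L$ on a compact manifold $M$ is the backward image of a Poisson structure, under an embedding transverse to the symplectic leaves, if and only if $\kappa(TM,L)=0$.
\end{corollary}

\begin{proof}
If the index vanishes, Theorems~\ref{thm:exist}(b) and~\ref{thm:dirac} give a Poisson manifold $N\supset M$ whose backward image is $D_M=L$. The embedding is transverse to the leaves because the family $M$ is transversal.

Conversely, given such an embedding $M\subset(N,\pi)$, write $TN|_M=TM\oplus F$. The endomorphisms $1\oplus s$ of this bundle are all transverse to the leaves. The backward images of the graph of $\pi$ under them form a homotopy from $L\oplus F$ to that graph. The graph is complementary to $TM\oplus F$, so $\kappa(TM,L)=0$.
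\end{proof}

\end{document}
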